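\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage{mathrsfs}
\usepackage{tabularx}
\usepackage{tikz}
\usetikzlibrary{automata,positioning}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\problem}[2]{%
  \par\smallskip\noindent\hspace*{1em}%
  \begin{tabularx}{0.94\linewidth}{lX}
    \textnormal{\textbf{Input:}} & #1\\
    \textnormal{\textbf{Question:}} & #2
  \end{tabularx}\par\smallskip\noindent}

\title{A Counting Proof that Finiteness is Decidable for Automaton Semigroups of Extended Bounded Activity}
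\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  D'Angeli, Rodaro and Wächter showed that one can decide whether a regular, suffix-closed language has a finite image in an automaton semigroup of bounded extended activity. We give a short, self-contained proof of their theorem. Three counting arguments show that a finite image cannot exceed an explicit size, so the algorithm only has to list elements until it runs out of them or passes this bound. The proof needs neither infinite words nor an acceptor for the orbits. Their description of the words with an infinite orbit by a deterministic Büchi acceptor follows in a few more lines.
\end{abstract}

\section{Introduction}

A small automaton can generate a complicated group. The standard example is Grigorchuk's group, an infinite torsion group of intermediate growth that comes from an automaton with five states (see e.\,g.\ \cite{Nek}). Here, an \emph{automaton} is a finite machine that prints one letter for each letter it reads. Every state thus defines a map on words, and the compositions of these maps form an \emph{automaton semigroup}. The \emph{finiteness problem} asks whether the semigroup of a given automaton is finite. Gillibert proved that it is undecidable \cite{Gil}.

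Positive results are available for automata of bounded \emph{activity}, a notion due to Sidki \cite{Sid}. An invertible automaton has bounded activity if only boundedly many words of each length lead to a non-identity state. For such automata, Bondarenko, Bondarenko, Sidki and Zapata solved the order problem \cite{BBSZ}, and Bondarenko and Wächter solved the finiteness problem \cite{BW}. Bartholdi, Godin, Klimann and Picantin carried the notion over to non-invertible automata by counting output words, and solved the order problem in this setting \cite{BGKP}.

D'Angeli, Rodaro and Wächter \cite{DRW} went further and replaced the identity state by a set $S$ of states that generates a finite subsemigroup. Their main theorem states that, for an automaton of bounded $S$-activity and a regular, suffix-closed language $R$ of state sequences, it is decidable whether $R$ has a finite image in the semigroup. Their proof attaches to every word an expansion relation, defined by means of a free product, and shows that a special kind of acceptor of bounded size recognizes this relation. These acceptors then become the states of a Büchi acceptor for the $\omega$-words with an infinite $R$-orbit. Finally, a theorem of D'Angeli, Francoeur, Rodaro and Wächter \cite{DFRW} links infinite orbits to infinite images. More recently, Bartholdi \cite{Bar} showed that bounded automatic actions of inverse semigroups have an $\omega$-regular orbit relation. He decides finiteness by combining this with the logic of $\omega$-automatic structures and the argument of \cite{DFRW}. His result concerns partial bijections, whereas the maps in \cite{DRW} need not be injective.

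In this paper, we prove the main theorem of \cite{DRW} by counting. For a set $H$ of maps and words $u, v$ of the same length, we look at the elements of $H$ that send $u$ to $v$ and record how they act on the rest of the input. We call the resulting set of maps a \emph{section} of $H$. If $H$ is the image of $R$, the proof consists of three observations.
\begin{enumerate}
  \item Bounded activity gives an explicit bound $m$ on the number of sections of $H$ (Proposition~\ref{prop:few}).
  \item If $H$ is finite, its sections become strictly smaller whenever an orbit branches. Hence, no orbit has more than $|\Sigma|^m$ elements, where $\Sigma$ is the alphabet (Proposition~\ref{prop:descent}).
  \item A bound on the orbits gives a bound on $|H|$ (Proposition~\ref{prop:tables}).
\end{enumerate}
Thus, $H$ is either infinite or no larger than a number we can compute in advance. The saving comes from the second step, which depends only on \emph{how many} sections there are. We never have to compute a section, to compare two of them or to update a representation when a letter is appended.

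Several ingredients have a history. The first step shortens paths between active words to single edges. This way of using bounded activity underlies the acceptors in \cite{DRW} and is related to the $e$-orbits in \cite{BW}. Labeled graphs of bounded size with an input and an output vertex also occur in \cite{Bar}. Sections of sets are an analogue of the orbit signalizers used for single elements in \cite{BBSZ,BGKP}. The third step is a quantitative form of a known fact (see \cite{BW,DRW20} and, for suffix-closed languages, \cite{DFRW}), for which we include a direct proof. Deciding finiteness by a computable size bound is classical for matrix semigroups \cite{MS}. Our contribution is the second step and the resulting reduction of the theorem to a count of sections. The bound is very large, and we make no claim about efficiency.

At the end, we show that the same count also yields the Büchi acceptor of \cite{DRW}.

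\section{Preliminaries}

\paragraph{Words and Regular Languages.}
For an alphabet $\Sigma$, the sets of finite words, of non-empty finite words and of right infinite words (or \emph{$\omega$-words}) are $\Sigma^*$, $\Sigma^+$ and $\Sigma^\omega$. The empty word is $\varepsilon$. A language is \emph{suffix-closed} if it contains all suffixes of its words, including the empty one.

Our semigroups act on the left, so we read words over their generating set $Q$ from right to left. Regular languages are effectively closed under reversal. We may therefore assume that a regular language $R \subseteq Q^*$ is given by a deterministic acceptor reading in this direction. This is a left action of $Q^*$ on a finite set $Z$, together with $z_0 \in Z$ and $Y \subseteq Z$, such that
\[
  R = \{ \bm{r} \in Q^* \mid \bm{r} z_0 \in Y \}.
\]

\paragraph{Automata and their Semigroups.}
An \emph{automaton} $\mathcal{T} = (Q, \Sigma, \delta)$, called a complete $\mathscr{S}$-automaton in \cite{DRW}, consists of a finite, non-empty set $Q$ of states, an alphabet $\Sigma$ and a set $\delta$ of transitions. For every $q \in Q$ and $a \in \Sigma$, there is exactly one transition leaving $q$ with input $a$, and it carries one output letter from $\Sigma$. Reading $u \in \Sigma^*$ from $q$ produces an output $q \circ u$ and leads to a state $q \cdot u$. For state sequences, we let $\varepsilon \circ u = u$, $\varepsilon \cdot u = \varepsilon$ and
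\begin{equation}\label{eq:product}
  q\bm{p} \circ u = q \circ (\bm{p} \circ u), \qquad
  q\bm{p} \cdot u = \bigl( q \cdot (\bm{p} \circ u) \bigr) (\bm{p} \cdot u)
  \qquad (q \in Q,\ \bm{p} \in Q^*).
\end{equation}
We write $[\bm{p}]$ for the map $u \mapsto \bm{p} \circ u$ on $\Sigma^*$ and call $[R] = \{ [\bm{r}] \mid \bm{r} \in R \}$ the \emph{image} of $R \subseteq Q^*$. The semigroup \emph{generated} by $\mathcal{T}$ is $\mathscr{S}(\mathcal{T}) = [Q^+]$. We work in the monoid $M = [Q^*] = \mathscr{S}(\mathcal{T}) \cup \{ 1 \}$, as the identity map $1$ makes no difference to finiteness. An automaton $\mathcal{T}$ is fixed from now on.

For $h = [\bm{p}] \in M$, we let $h \circ u = \bm{p} \circ u$ and $h \cdot u = [\bm{p} \cdot u]$. We have
\begin{equation}\label{eq:split}
  h \circ ux = (h \circ u) \bigl( (h \cdot u) \circ x \bigr)
  \qquad \text{and} \qquad
  h \cdot ux = (h \cdot u) \cdot x,
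\end{equation}
and the first identity shows that $h \cdot u$ does not depend on the choice of $\bm{p}$.

Equality in $M$ is decidable. Indeed, $[\bm{p}] = [\bm{q}]$ holds if and only if $\bm{p} \cdot u$ and $\bm{q} \cdot u$ agree on single letters for all $u \in \Sigma^*$, and the pairs $(\bm{p} \cdot u, \bm{q} \cdot u)$ can be found by a search in the finite set $Q^{|\bm{p}|} \times Q^{|\bm{q}|}$.

\begin{example}[The Adding Machine]\label{ex:adding}
  Our running example is the following automaton.
  \begin{center}
    \begin{tikzpicture}[auto, shorten >=1pt, >=latex]
      \node[state] (q) {$q$};
      \node[state, right=1.5cm of q] (e) {$e$};
      \draw[->] (q) edge[loop left] node {$1/0$} (q)
                (q) edge node {$0/1$} (e)
                (e) edge[loop right] node {$0/0$, $1/1$} (e);
    \end{tikzpicture}
  \end{center}
  We have $[e] = 1$. If we read a word of length $n$ as a binary number starting with its lowest digit, then $q$ adds one modulo $2^n$.
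\end{example}

\paragraph{Orbits.}
For $H \subseteq M$, the \emph{$H$-orbit} of a word $w$ is $H \circ w = \{ h \circ w \mid h \in H \}$. For $R \subseteq Q^*$, we abbreviate $[R] \circ w$ to $R \circ w$. The maps in $M$ preserve lengths and prefixes, so these notions extend to $\omega$-words.

\section{Generalized Activity}

We recall the notion of activity from \cite{DRW}. Let $S \subseteq Q$ be such that the subsemigroup $[S^+]$ is finite.

\begin{definition}
  The set of \emph{$S$-active} words of length $n$ is
  \[
    A(n) = \{ q \circ u \mid q \in Q,\ u \in \Sigma^n,\ [q \cdot u] \notin [S^+] \}.
  \]
  The automaton $\mathcal{T}$ has \emph{bounded $S$-activity} if $K = \sup_n |A(n)|$ is finite.
\end{definition}

\begin{remark*}
  In \cite{DRW}, the set $S$ is also required to be \emph{closed}, i.\,e.\ to satisfy $S \cdot \Sigma^* \subseteq S$. We will not need this assumption.
\end{remark*}

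\begin{example}[The Adding Machine]
  For $S = \{ e \}$, only the inputs $1^n$ lead from $q$ to a state outside $S$. Hence, $A(n) = \{ 0^n \}$ and $K = 1$.
\end{example}

Neither $K$ nor the size of $[S^+]$ is part of the input of our decision problem, but both are easy to find.

\begin{fact}\label{fct:constants}
  If $[S^+]$ is finite and $\mathcal{T}$ has bounded $S$-activity, then $[S^+]$ and $K$ can be computed from $\mathcal{T}$ and $S$.
\end{fact}
\begin{proof}
  To obtain $[S^+]$, start with $[S]$ and multiply by generators until nothing new appears. Now let $k \geq 1$. Run $k$ copies of $\mathcal{T}$ in parallel, from arbitrary states and on independent inputs, and remember which pairs of copies have already printed different letters in some step. There are finitely many configurations. Some $A(n)$ has at least $k$ elements if and only if we can reach a configuration in which all pairs have differed and none of the $k$ states has its image in $[S^+]$. We test this for $k = 1, 2, \dots$, and the first failure occurs at $k = K + 1$.
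\end{proof}

\section{Sections and Orbit Sizes}

The results in this part hold without any assumption on the activity.

\begin{definition}
  Let $H \subseteq M$. For $u, v \in \Sigma^*$ of the same length, the set
  \[
    H_{u, v} = \{ h \cdot u \mid h \in H,\ h \circ u = v \} \subseteq M
  \]
  is called a \emph{section} of $H$. When we count sections, we count distinct subsets of $M$.
\end{definition}

In particular, $H = H_{\varepsilon, \varepsilon}$ is a section of itself. By \eqref{eq:split}, we have $(H_{u, v})_{x, y} = H_{ux, vy}$, so a section of a section of $H$ is a section of $H$. Also by \eqref{eq:split}, the words in $H \circ ux$ that begin with $v$ are the words $vy$ with $y \in H_{u, v} \circ x$. This gives
\begin{equation}\label{eq:sum}
  |H \circ ux| = \sum_{v \in H \circ u} |H_{u, v} \circ x|.
\end{equation}

\begin{example}[Sections for the Adding Machine]
  The map $[q^i]$ sends the digit $a$ to the digit $b$ and continues as $[q^j]$ exactly if $a + i = b + 2j$. Let $H = [q^*]$ and $H' = [q^+]$. We find $H_{1, 0} = H'$ and $H'_{0, 1} = H$, while $H_{a, b} = H$ and $H'_{a, b} = H'$ in the remaining cases. Thus, $H$ has just two sections, although its orbits are arbitrarily large.
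\end{example}

Our central observation is that a finite set cannot behave like this.

\begin{proposition}\label{prop:descent}
  If $H \subseteq M$ is finite and has at most $m$ sections, then $|H \circ w| \leq |\Sigma|^m$ for all $w \in \Sigma^*$.
\end{proposition}
\begin{proof}
  We use induction on $m$. The case $m = 0$ is vacuous, as $H$ is a section of itself. We may assume $|H \circ w| \geq 2$. Write $w = ux$, where $u$ is the shortest prefix with $|H \circ u| \geq 2$. The words in $H \circ u$ differ only in their last letter, so $|H \circ u| \leq |\Sigma|$.

  Let $v \in H \circ u$. Some element of $H$ does not send $u$ to $v$, so $|H_{u, v}| < |H|$. Since a section of a set is never larger than the set, $H$ is not a section of $H_{u, v}$. Therefore, $H_{u, v}$ has at most $m - 1$ sections. By induction, each of the at most $|\Sigma|$ summands in \eqref{eq:sum} is at most $|\Sigma|^{m - 1}$.
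\end{proof}

For a suffix-closed language, small orbits in turn force a small image.

\begin{proposition}\label{prop:tables}
  Let $R \subseteq Q^*$ be suffix-closed and let $C \geq 1$ be an integer with $|R \circ w| \leq C$ for all $w \in \Sigma^*$. Then $|[R]| \leq C^t$ for $t = (C + 1)^{C |Q|}$.
\end{proposition}
\begin{proof}
  We may assume $R \neq \emptyset$ and, thus, $\varepsilon \in R$. For every $w \in \Sigma^*$, number the elements of $R \circ w$ consecutively, giving $w$ the number $1$. Each $q \in Q$ induces a partial map on $R \circ w$, defined at $u$ if $q \circ u \in R \circ w$, and hence a partial map on $\{ 1, \dots, C \}$. Call this family of $|Q|$ partial maps the \emph{table} of $w$. There are at most $t$ tables.

  For $\bm{r} = q_\ell \dots q_1 \in R$, all the words $q_i \dots q_1 \circ w$ lie in $R \circ w$ because $R$ is suffix-closed. Thus, the number of $\bm{r} \circ w$ depends only on $\bm{r}$ and the table of $w$. Consequently, two elements of $R$ that agree on $w$ agree on all words with the same table. Choose one word for each table that occurs. An element of $[R]$ is determined by its values on these at most $t$ words, and there are at most $C$ possibilities for each value.
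\end{proof}

\section{Bounded Activity}

We now assume that $[S^+]$ is finite and that $\mathcal{T}$ has bounded $S$-activity, with $K$ as above. We also fix a regular language $R \subseteq Q^*$, given by $Z$, $z_0$ and $Y$. Let $F = [S^*] = [S^+] \cup \{ 1 \}$ and
\[
  k = K |Z| + 2, \qquad m = 2^{k^2 (|Q| + 1) |F|}.
\]
By Fact~\ref{fct:constants}, the number $m$ can be computed from $\mathcal{T}$, $R$ and $S$.

\subsection{Counting the Sections}

We describe each section of $[R]$ by a directed graph with edge labels in $M$, allowing loops and parallel edges. The \emph{value} of a path with successive labels $h_1, \dots, h_\ell$ is the product $h_\ell \dots h_1$.

\begin{proposition}\label{prop:few}
  The set $[R]$ has at most $m$ sections.
\end{proposition}
\begin{proof}
  Let $u, v \in \Sigma^n$. Consider the graph on $\Sigma^n \times Z$ with the edges
  \[
    (w, z) \xrightarrow{\ [q \cdot w]\ } (q \circ w, qz)
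    \qquad (w \in \Sigma^n,\ z \in Z,\ q \in Q).
  \]
  By \eqref{eq:product}, the path that starts in $(u, z_0)$ and follows the letters of $\bm{r} \in Q^*$ from right to left ends in $(\bm{r} \circ u, \bm{r} z_0)$ and has the value $[\bm{r} \cdot u]$. Add a source with an edge to $(u, z_0)$ and a sink with an edge from each $(v, z)$ with $z \in Y$, and label the new edges by the identity. Then $[R]_{u, v}$ is the set of values of the paths from the source to the sink.

  \emph{Mark} the source, the sink and the vertices in $A(n) \times Z$. These are at most $k$ vertices. By the definition of $A(n)$, an edge into an unmarked vertex has its label in $F$. Call a non-empty path a \emph{segment} if its two ends are marked and its inner vertices are not. All edges of a segment except possibly the last have their labels in the monoid $F$. Hence, its value lies in
  \[
    X = F \cup [Q] F.
  \]
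  Form a new graph on the marked vertices, with an $h$-labeled edge from one vertex to another whenever some segment with value $h$ leads from the first to the second. Every path from the source to the sink in the old graph is a concatenation of segments. So the values of the paths from the source to the sink are the same in both graphs, and the new graph determines $[R]_{u, v}$.

  Number its vertices, beginning with the source and the sink. Its edges then form a subset of $\{ 1, \dots, k \} \times X \times \{ 1, \dots, k \}$. The latter set does not depend on $n$, $u$ or $v$ and has $2^{k^2 |X|} \leq m$ subsets.
\end{proof}

\begin{example}[The Graphs for the Adding Machine]
  Let $R = Q^*$, $|Z| = 1$, $S = \{ e \}$ and $u = v = 0^n$. The edges coming from $q$ form a cycle of length $2^n$ and those coming from $e$ are loops. The cycle edge into $0^n$ has the label $[q]$ and all other labels are the identity. For every $n$, the new graph consists of the source, the sink and one vertex between them, which carries two loops labeled by $1$ and $[q]$.
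\end{example}

\subsection{Deciding Finiteness}

Together, the three propositions give the main theorem of \cite{DRW}, along with an explicit size bound.

\begin{theorem}\label{thm:main}
  There is an algorithm for the following problem.
  \problem{%
    an automaton $\mathcal{T} = (Q, \Sigma, \delta)$,\newline
    a set $S \subseteq Q$ for which $[S^+]$ is finite and $\mathcal{T}$ has bounded $S$-activity,\newline
    a regular, suffix-closed language $R \subseteq Q^*$%
  }{is $[R]$ finite?}
  Moreover, if $[R]$ is finite, it has at most $B = C^{(C + 1)^{C |Q|}}$ elements, where $C = |\Sigma|^m$.
\end{theorem}
\begin{proof}
  Suppose that $[R]$ is finite. It has at most $m$ sections by Proposition~\ref{prop:few}. So $|R \circ w| \leq C$ for all $w \in \Sigma^*$ by Proposition~\ref{prop:descent}, and $|[R]| \leq B$ by Proposition~\ref{prop:tables}.

  For the algorithm, we may assume $\varepsilon \in R$, since $R$ is empty otherwise. The set
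  \[
    E = \{ ([\bm{r}], \bm{r} z_0) \mid \bm{r} \in R \} \subseteq M \times Z
  \]
  satisfies $|[R]| \leq |E| \leq |Z| \, |[R]|$. As $R$ is suffix-closed, $E$ consists of the pairs reachable from $(1, z_0)$ by steps $(h, z) \mapsto ([q] h, qz)$ with $q \in Q$ and $qz \in Y$. Compute $B$ using Fact~\ref{fct:constants} and list $E$ by breadth-first search, which is possible because equality in $M$ is decidable. If the search ends, then $[R]$ is finite. If it finds more than $|Z| B$ pairs, then $|[R]| > B$ and $[R]$ is infinite. One of the two happens after finitely many steps.
\end{proof}

The consequences for semigroups drawn in \cite{DRW} follow by choosing $R$ suitably.

\begin{corollary}
  Given $\mathcal{T}$ and $S$ as in Theorem~\ref{thm:main} and a finite set $U \subseteq Q^*$, one can decide whether the semigroup $[U^+]$ is finite. In particular, one can decide whether $\mathscr{S}(\mathcal{T})$ is finite.
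\end{corollary}
\begin{proof}
  Let $V$ consist of $\varepsilon$ and the suffixes of the words in $U$. Then $R = V U^*$ is regular and suffix-closed. Since $V$ is finite and $[U^*] \subseteq [R] = [V] [U^*]$, the set $[R]$ is finite if and only if $[U^+]$ is. For the last statement, take $U = Q$.
\end{proof}

\subsection{\texorpdfstring{$\omega$}{Omega}-Regularity}

Although we did not need the Büchi acceptor of \cite{DRW}, it is of independent interest, and we finish by deriving it from Proposition~\ref{prop:few}. A \emph{deterministic Büchi acceptor} is a complete deterministic finite acceptor, reading from left to right, in which some transitions are declared accepting. It recognizes the $\omega$-words whose run takes accepting transitions infinitely often.

Recall that $w$ and $w'$ lie in the same (Myhill--Nerode) \emph{class} of $L \subseteq \Sigma^*$ if $wx \in L \iff w'x \in L$ holds for all $x \in \Sigma^*$. We use the following classical fact \cite{Moo}: if $L$ has at most $N$ classes, then each class contains a word of length less than $N$, and it suffices to test the above equivalence for $|x| < N$. Hence, the minimal deterministic acceptor of $L$ can be computed from $N$ and a membership test for $L$.

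\begin{theorem}\label{thm:buchi}
  For every regular language $R \subseteq Q^*$, one can compute from $\mathcal{T}$, $R$ and $S$ a deterministic Büchi acceptor that recognizes $\{ \alpha \in \Sigma^\omega \mid R \circ \alpha \text{ is infinite} \}$.
\end{theorem}
\begin{proof}
  Appending a letter to a word never decreases the size of an orbit, and $R \circ \alpha$ is infinite if and only if the $R$-orbits of the finite prefixes of $\alpha$ have unbounded size. This is the case if and only if infinitely many prefixes of $\alpha$ lie in
  \[
    L = \{ wa \mid w \in \Sigma^*,\ a \in \Sigma,\ |R \circ w| < |R \circ wa| \}.
  \]
  Membership in $L$ is decidable, since $R \circ w$ can be found by a search in $\Sigma^{|w|} \times Z$.

  Let $\Phi(u) = \{ [R]_{u, v} \mid v \in R \circ u \}$. For $x \in \Sigma^*$ and $a \in \Sigma$, we compare the sums \eqref{eq:sum} for the suffixes $x$ and $xa$ term by term and obtain
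  \[
    uxa \in L \iff |G \circ x| < |G \circ xa| \text{ for some } G \in \Phi(u).
  \]
  Thus, the class of $u$ is determined by $\Phi(u)$ and by whether $u \in L$. By Proposition~\ref{prop:few}, there are at most $2^{m + 1}$ classes. We can therefore compute the minimal acceptor of $L$. Declaring the transitions into its final states accepting gives the required Büchi acceptor.
\end{proof}

\begin{corollary}
  If $R$ is regular and suffix-closed, then $[R]$ is infinite if and only if $R \circ uv^\omega$ is infinite for some $u \in \Sigma^*$ and $v \in \Sigma^+$.
\end{corollary}
\begin{proof}
  If $[R]$ is infinite, the $R$-orbits of finite words have unbounded size by Proposition~\ref{prop:tables}. In the acceptor from Theorem~\ref{thm:buchi}, the orbit size grows only at accepting transitions, each time by a factor of at most $|\Sigma|$. So some run from the initial state takes the same accepting transition twice. This transition lies on a cycle, with label $v$, that is reached by some word $u$, and $uv^\omega = uvv\dots$ is accepted. The converse is clear.
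\end{proof}

\end{document}
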